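\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\obj}{\mathcal{O}}
\newcommand{\pp}{\mathscr{P}}

\title{Ownership and Critical Profiles in Constrained Allocation Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of Root and Ahn's characterization of incentive compatible and efficient allocation under constraints, and of its hardest application. The characterization by adapted local dictatorships follows from one lemma: whenever two agents' objects are incompatible, exactly one of the agents owns her object. The application states that group strategy-proof and Pareto efficient roommates mechanisms are sequential dictatorships. We find the dictator by examining a single profile, one at which the agents rank their assignments lowest. This needs neither induction on the number of agents nor the Gibbard--Satterthwaite Theorem, which follows by the same method.
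\end{abstract}

\section{Introduction}

Agents who care only about their own assignments are still tied together by feasibility. Two families cannot have the same house, voters must live with the same winner, and a student cannot room with someone who rooms with a third person. Root and Ahn (2020) study all such problems at once by letting the set of feasible allocations be arbitrary.

Their main characterization says that the strategy-proof and Pareto efficient mechanisms for two agents are the adapted local dictatorships. With more agents, a mechanism is group strategy-proof exactly when all its two-agent marginals have this form. From there they derive the paper's hardest theorem: a roommates mechanism is group strategy-proof and Pareto efficient if and only if it is a sequential dictatorship. We prove these three results, their Theorems 1, 3 and 6, from the definitions.

The original two-agent proof has three parts. It discards objects that an agent can never receive, finds a local dictator at each infeasible allocation, and then compares the dictators at different allocations. We replace these by one lemma. Say that an agent \emph{owns} an object if she can obtain it whatever the other agent reports. Of two incompatible objects, exactly one is owned. Since ownership concerns one object at a time, there is nothing left to compare. The saving here is modest, because the original proof is already short.

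The saving for roommates is large. The original proof is an induction on the number of agents, with the Gibbard--Satterthwaite Theorem as its base and a second induction nested inside. It sorts marginal mechanisms into four types and reconciles the dictators of two overlapping submarkets through several pages of cases. We instead choose a profile at which the agents rank their assignments as low as possible. There, each agent could have any partner whom she ranks below her own. Rematching two rooms, and then three, shows that some agent could have any partner at all. An agent who has this power at one profile has it at every profile. Induction is used only for the routine step of removing the dictator and her partner.

\subsection{Literature Review}

The theorems below are known, and our contribution lies in the proofs. Root and Ahn (2020) report that Meng (2019) independently obtained an equivalent of their two-agent theorem. The relation between group strategy-proofness, nonbossiness and deviations by pairs comes from P\'apai (2000) and Alva (2017). Option sets come from Barber\`a (1983) and Barber\`a and Peleg (1990).

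We know of no other proof of the roommates theorem than the original one. The closest result is that of Bade and Root (2023), who treat the variant in which agents may stay single. They also argue by induction on the number of agents, with a separate analysis for three agents and the Gibbard--Satterthwaite Theorem for four.

We keep three ideas from Root and Ahn. The test profile in Lemma \ref{own} is the one they use, and it is familiar from two-voter arguments such as that of Sen (2001). Lemma \ref{pair} is a case of their observation that certain marginal constraints force a single dictator. Extending a dictator's power by changing one report at a time is how they prove the theorem of Gibbard (1973) and Satterthwaite (1975).

Profiles with minimal lower contour sets have been studied for Maskin monotonic voting rules under the name \emph{critical profiles}, which we borrow; see Do\u{g}an and Koray (2015). As we recall, Koray, Adal\i, Erol and Ordulu (2001) introduced them to prove the Muller--Satterthwaite Theorem.\footnote{These two attributions are from memory. No proof below depends on them.} We therefore claim no novelty for Section \ref{sec:sc}. To our knowledge, the use of such a profile to locate the dictator in a matching problem is new.

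\section{Preview with Six Agents}

Suppose six students are paired by letting the lowest-numbered unmatched student choose a roommate, and repeating. Consider the following profile, where each ranking is read from left to right.
\begin{center}
\begin{tabular}{c|r|c|l}
Agent & Ranked higher & Partner & Ranked lower\\ \hline
1 & & 2 & 3, 4, 5, 6\\
2 & 3, 4, 5, 6 & 1 & \\
3 & 1, 2 & 4 & 5, 6\\
4 & 1, 2, 5, 6 & 3 & \\
5 & 1, 2, 3, 4 & 6 & \\
6 & 1, 2, 3, 4 & 5 &
\end{tabular}
\end{center}
The last column lists exactly the other partners that each agent could obtain by changing her report. Thus the picking order can be read from the table. For any two rooms, one of the four occupants could take either member of the other room, and the remaining three could take neither. Agent 1 holds this position against both of the other rooms.

We will show that every group strategy-proof and efficient roommates mechanism has a profile with these features.

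\section{Model}

There is a finite set $N$ of at least two \textbf{agents}, a finite set $\obj$ of \textbf{objects}, and a nonempty \textbf{constraint} $C\subseteq\obj^N$, whose members are the feasible allocations. Each agent $i$ reports a linear order $\succsim_i$ on $\obj$ and cares only about her own object. A \textbf{mechanism} is a map $f:\pp\to C$, where $\pp$ is the set of all profiles of reports.

\subsection{Notation}

The \textbf{options} of agent $i$ at $\succsim$ are the objects $f_i(\succsim_i',\succsim_{-i})$, as $\succsim_i'$ ranges over all reports. They do not depend on her own report. We say that $i$ \textbf{moves} $j$ at $\succsim$ if some change in $i$'s report alters $j$'s object. To \textbf{raise} an object in a ranking is to put it first and keep the order of the rest.

\subsection{Desiderata}

\begin{definition}
A mechanism is
\begin{enumerate}
\item \textbf{strategy-proof} if every agent always receives her favorite option;
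\item \textbf{group strategy-proof} if no coalition can change its reports so that all its members are weakly better off and one is strictly better off;
\item \textbf{nonbossy} if a change in one agent's report that preserves her object preserves the whole allocation;
\item \textbf{Pareto efficient} if, at every profile, each feasible allocation other than the chosen one makes some agent strictly worse off.
\end{enumerate}
\end{definition}

\begin{remark}\label{raise}
In a strategy-proof and nonbossy mechanism, the allocation is unchanged when an agent raises her assigned object, or an object that is not one of her options.
\end{remark}

This holds because her favorite option stays the same. The next lemma is standard, and the Appendix contains its short proof.

\begin{lemma}\label{gsp}
A mechanism is group strategy-proof if and only if it is strategy-proof and nonbossy. In that case it is Pareto efficient when its image is taken as the constraint.
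\end{lemma}

\section{Characterization Results}

\subsection{Two Agents}

Let $N=\{1,2\}$, and let $X_i$ be the set of objects that $i$ receives in some feasible allocation. Objects $x\in X_1$ and $y\in X_2$ are \textbf{compatible} if $(x,y)\in C$. Otherwise $(x,y)$ is a \textbf{conflict}.

\begin{definition}
A mechanism is a \textbf{local dictatorship} if there is a map $D$ from conflicts to agents with the following property. Let $x$ and $y$ be the agents' favorites in $X_1$ and $X_2$. If they are compatible, the outcome is $(x,y)$. If not, agent $D(x,y)$ keeps her favorite, and the other agent receives the best object compatible with it. The local dictatorship is \textbf{adapted} if $D$ agrees on any two conflicts that share a coordinate.
\end{definition}

An efficient mechanism gives each agent her best object compatible with the other's. In particular it is nonbossy. Say that an agent \textbf{owns} an object if it is one of her options against every report of the other agent.

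\begin{lemma}\label{own}
Let $f$ be strategy-proof and Pareto efficient. For each conflict $(x,y)$, either $1$ owns $x$ or $2$ owns $y$, but not both.
\end{lemma}

\begin{proof}
If both did, they would receive $(x,y)$ by ranking these objects first.

Choose $(x,y')$ and $(x',y)$ in $C$. Let $1$'s ranking begin $x,x'$ and let $2$'s begin $y,y'$. Someone receives her first choice, or else $(x,y')$ would be a Pareto improvement. By symmetry suppose it is $1$, and hold her report fixed. Then $y$ is not an option of $2$. Now let $2$ report anything. By Remark \ref{raise}, she can raise $y$ without changing the outcome. That outcome gives $x$ to $1$, or else $(x',y)$ would be a Pareto improvement. So $1$ owns $x$.
\end{proof}

\begin{theorem}[Root and Ahn]\label{two}
With two agents and any constraint, the strategy-proof and Pareto efficient mechanisms are exactly the adapted local dictatorships.
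\end{theorem}

\begin{proof}
Given a strategy-proof and efficient mechanism, let $D(x,y)$ be the owner in Lemma \ref{own}. It is determined by $x$ alone and also by $y$ alone, so it is adapted. Compatible favorites are assigned by efficiency. When the favorites conflict, the owner receives hers by strategy-proofness, and the other agent receives the best compatible object by efficiency.

Conversely, a local dictatorship is efficient, since one agent has her best feasible object and the other has the best object compatible with it. Suppose it is adapted, and fix a report of $2$ with favorite $y\in X_2$. If $D=2$ at some conflict $(x,y)$, then $D=2$ at all of them, and $1$ always receives her best object compatible with $y$. Otherwise she always receives her best object in $X_1$. Either way she cannot gain by misreporting. The same holds for $2$.
\end{proof}

\subsection{Many Agents}

Fix a profile $\succsim$ and two agents $i\ne j$. Letting only their reports vary, and recording only their objects, gives their \textbf{marginal mechanism} at $\succsim$. We take its image as its constraint and define $X_i$, $X_j$, conflicts and ownership accordingly. Note that $X_i$ contains all of $i$'s options at $\succsim$.

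\begin{theorem}[Root and Ahn]\label{many}
A mechanism is group strategy-proof if and only if all its two-agent marginal mechanisms are adapted local dictatorships. Such a mechanism is Pareto efficient if and only if it is onto $C$.\footnote{Root and Ahn discuss surjectivity after their Remark 1 but leave it out of the statement of their Theorem 3. Constant mechanisms show that it is needed.}
\end{theorem}

\begin{proof}
The marginals of a group strategy-proof mechanism are group strategy-proof, so Lemma \ref{gsp} and Theorem \ref{two} apply to them. Conversely, adapted local dictatorships are strategy-proof and nonbossy. A violation of either property by $f$ would appear in a two-agent marginal, so $f$ is group strategy-proof by Lemma \ref{gsp}. If $f$ is onto, the same lemma gives efficiency. If $f$ is efficient, it selects any feasible allocation whose components the agents rank first.
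\end{proof}

In particular, Lemma \ref{own} holds in every marginal of a group strategy-proof mechanism. Say that $i$ is a \textbf{dictator of the marginal} if she owns all of $X_i$. In that case no change in $j$'s report alters $i$'s options, and so $j$ does not move $i$.

The applications need one more observation. Call a profile \textbf{critical} if every object that an agent ranks below her assignment is one of her options.

\begin{lemma}\label{critical}
Every group strategy-proof and Pareto efficient mechanism has a critical profile. If $\mu$ is the outcome there, then for each feasible $\nu\neq\mu$ there is an agent $i$ such that $\nu_i\ne\mu_i$ and $\nu_i$ is one of her options.
\end{lemma}

\begin{proof}
Choose $\succsim$ to maximize $\sum_{i}\left|\{x: x\succ_i f_i(\succsim)\}\right|$. Suppose an agent ranks below her assignment an object that is not an option. By Remark \ref{raise}, raising it preserves the allocation and so increases the sum, a contradiction. For the second claim, efficiency gives an agent $i$ who ranks $\nu_i$ below $\mu_i$.
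\end{proof}

\section{Characterizations for Specific Constraints}

\subsection{Social Choice}\label{sec:sc}

Social choice is the constraint that all agents receive the same object. This case illustrates the method and is not used afterwards.

\begin{theorem}[Gibbard--Satterthwaite]
With at least three objects, every strategy-proof and onto social choice mechanism always selects the favorite of one fixed agent.
\end{theorem}

\begin{proof}
Nonbossiness is automatic, so the mechanism is group strategy-proof and efficient by Lemma \ref{gsp}. A marginal of $i$ and $j$ with at least three outcomes has a dictator. Indeed, given two outcomes $x,x'$, take a third outcome $y$. By Lemma \ref{own}, $i$ owns $x$ exactly when $j$ does not own $y$, and hence exactly when $i$ owns $x'$. So either $i$ owns every outcome, or she owns none and $j$ owns them all.

Take a critical profile, with outcome $a$. Fix $b\ne a$. By Lemma \ref{critical} it is an option of some agent $d$, and each $c\notin\{a,b\}$ is an option of some agent $j$. If $j\ne d$, their marginal has at least three outcomes and each of them moves the other, which is impossible. So every object is an option of $d$.

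Whenever this holds, $d$ moves every other agent $j$, so $d$ is the dictator of their marginal. She therefore keeps all her options when $j$'s report changes. Changing one report at a time reaches every profile.
\end{proof}

\subsection{The Roommates Problem}

Now let $|N|$ be even and $\obj=N$. The feasible allocations are the \textbf{matchings}, which partition $N$ into two-person \textbf{rooms} and assign each agent the other member of her room.

In a \textbf{sequential dictatorship}, agents pick one at a time, and the next picker is a function of the picks made so far. Each takes her favorite among the objects that allow those picks to be completed to a feasible allocation. In particular, an agent who has been picked as a roommate has only one choice.

\begin{theorem}[Root and Ahn]\label{room}
The group strategy-proof and Pareto efficient roommates mechanisms are exactly the sequential dictatorships.
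\end{theorem}

We need only one fact about marginals.

\begin{lemma}\label{pair}
Consider a marginal of a group strategy-proof roommates mechanism, for agents $i$ and $j$. If it sometimes matches $i$ with $j$, and $X_i\cap X_j\neq\emptyset$, then it has a dictator.
\end{lemma}

\begin{proof}
Write outcomes as (partner of $i$, partner of $j$), and take $k\in X_i\cap X_j$. Then $k\notin\{i,j\}$ and $(k,k)$ is a conflict. By Lemma \ref{own} and symmetry, we may assume that $i$ owns $k$ and $j$ does not. The conflict $(j,k)$ now shows that $i$ owns $j$. The conflict $(k,i)$ shows that $j$ does not own $i$. For every $x\in X_i\setminus\{j\}$, the conflict $(x,i)$ then shows that $i$ owns $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{room}]
Let $f$ be group strategy-proof and efficient. Two agents have only one matching, so assume $|N|\geq4$. Fix a critical profile with outcome $\mu$. In Steps 1 and 2, options are taken at this profile, and rooms are those of $\mu$ unless stated otherwise.

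\medskip
\noindent\textbf{Step 1.} \emph{For any two rooms $A$ and $B$, exactly one of their four occupants has an option in the other room. Both members of that room are her options.}

Let $\nu$ and $\rho$ be the two other matchings that agree with $\mu$ outside $A\cup B$. By Lemma \ref{critical}, some $i\in A\cup B$ has the option $\nu_i$, and some $j\in A\cup B$ has the option $\rho_j$. It suffices to show that $i=j$ for every such choice of $i$ and $j$.

Suppose $i\ne j$. In their marginal,
\[
X_i\supseteq\{\mu_i,\nu_i\}\qquad\text{and}\qquad X_j\supseteq\{\mu_j,\rho_j\}.
\]
The first pair is a room of $\rho$ and the second is a room of $\nu$. They come from different pairings of the same four agents, so they intersect. Also, either $j\in\{\mu_i,\nu_i\}$ or $i=\rho_j$, so the marginal sometimes matches $i$ with $j$. By Lemma \ref{pair} it has a dictator. But either agent, by taking her option, breaks up both $A$ and $B$. So each moves the other, a contradiction.

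\medskip
Denote this occupant by $r(A,B)$, and say that she \textbf{rules} the other room. Call two agents from different rooms a \textbf{free pair} if neither is an option of the other. By Step 1, a pair drawn from $A$ and $B$ is free exactly when it does not contain $r(A,B)$. By Lemma \ref{critical}, no nonempty set of rooms can be rematched entirely into free pairs.

\medskip
\noindent\textbf{Step 2.} \emph{Some agent rules every room but her own.}

Write $x'$ for $\mu_x$. Let $d$ be an agent who rules the most rooms, and let $A=\{d,d'\}$. She rules at least one room. We claim that
\begin{equation}\label{claim}
\text{if $\{d,x\}$ is free, then $x'$ rules every room that $d$ rules.}
\end{equation}
Let $d$ rule $E=\{e,e'\}$. Then $x\notin A\cup E$, and $\{d',e'\}$ is free. The pairs
\[
\{d,x\},\qquad\{d',e'\},\qquad\{x',e\}
\]
rematch three rooms, so $\{x',e\}$ is not free. By symmetry, neither is $\{x',e'\}$. Both pairs therefore contain $r(\{x,x'\},E)$, which must be $x'$. This proves (\ref{claim}).

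Suppose that $d$ does not rule some room $B=\{b,b'\}\neq A$. Label its members so that $r(A,B)$ is $b'$ or $d'$. In the first case $\{d,b\}$ is free. Then $b'$ rules $A$ and, by (\ref{claim}), every room that $d$ rules, contrary to the choice of $d$. In the second case $\{d,b\}$ and $\{d,b'\}$ are both free. By (\ref{claim}), $b'$ and $b$ rule a common room, contrary to Step 1.

\medskip
\noindent\textbf{Step 3.} \emph{Agent $d$ receives her favorite partner at every profile.}

By Step 2, there is a profile at which every other agent is an option of $d$. Take any such profile and any $j\ne d$. Agent $d$ can take $j$. She can also take someone else, and then $j$ receives a partner $k\ne d$, who is herself an option of $d$. By Lemma \ref{pair}, the marginal of $d$ and $j$ has a dictator. Since $d$ moves $j$, that dictator is $d$. So she keeps all her options when $j$'s report changes. Changing one report at a time reaches every profile.

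\medskip
\noindent\textbf{Step 4.} \emph{The mechanism is a sequential dictatorship.}

For each $k\ne d$, fix a report of $d$ that ranks $k$ first, fix a report of $k$, and let everyone else rank $d,k$ last, in that order. This defines a roommates mechanism $f^k$ on $N\setminus\{d,k\}$. It inherits group strategy-proofness and efficiency, so by induction it is a sequential dictatorship. Any profile at which $d$'s favorite partner is $k$ can be brought to this form one report at a time, keeping the remaining agents' rankings of one another. No such change alters the partner of the agent who makes it, since $d$ and $k$ stay together and are not options of anyone else. By nonbossiness the matching is unchanged. Thus $f$ lets $d$ pick, gives her partner $k$ the forced pick, and then follows $f^k$.

\medskip
Conversely, let $f$ be a sequential dictatorship, let $\mu=f(\succsim)$, and let $\nu\neq\mu$ be a matching. The first picker $i$ with $\nu_i\neq\mu_i$ could have picked $\nu_i$, so $\mu_i\succ_i\nu_i$. This gives efficiency. If a coalition brings about $\nu$, then $i$ faces the same earlier picks and picks differently. So she belongs to the coalition and is worse off. This gives group strategy-proofness.
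\end{proof}

\section{Conclusion and Future Directions}

Lemmas \ref{own} and \ref{critical} hold for every constraint. The first limits the options that two agents can have together. The second supplies one profile at which their options must account for every alternative allocation. For social choice and for roommates, these two demands can be met only if one agent has every option.

We have not revisited Root and Ahn's results on unilateral constraints, multiple assignment, or the existence of non-dictatorial mechanisms. Critical profiles also exist in two-sided matching and school choice, whose characterizations they leave open. Describing the options that can arise at such profiles may be a useful first step for those problems.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{gsp}}

Let $f$ be group strategy-proof, and hence strategy-proof. Suppose a change in $i$'s report preserves her object and alters $j$'s. Then either that change or its reverse is a profitable deviation for $\{i,j\}$. So $f$ is nonbossy. An allocation in the image that Pareto dominated $f(\succsim)$ would give a profitable deviation for $N$.

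Conversely, let $f$ be strategy-proof and nonbossy. Let $\mu=f(\succsim)$ and $\nu=f(\succsim'_M,\succsim_{-M})$, where $\nu_i\succsim_i\mu_i$ for all $i\in M$. For $i\in M$, obtain $\succsim_i^*$ from $\succsim_i$ by raising $\nu_i$. Switch the members of $M$ to these reports one at a time. Starting from $\succsim$, the outcome stays $\mu$ by Remark \ref{raise}, because $\nu_i$ either equals $\mu_i$ or is preferred to it and so is not an option. Starting from $(\succsim'_M,\succsim_{-M})$, the outcome stays $\nu$, because each agent switches to a report that ranks her current object first. Both paths end at $(\succsim^*_M,\succsim_{-M})$, so $\mu=\nu$. \qed

\begin{thebibliography}{99}
\small

\bibitem{Alva} Alva, S. (2017): ``When is Manipulation All About the Ones and Twos?'' Working paper.

\bibitem{BadeRoot} Bade, S., and J. Root (2023): ``Royal Processions: Incentives, Efficiency and Fairness in Two-sided Matching,'' arXiv:2301.13037.

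\bibitem{Barbera} Barber\`a, S. (1983): ``Strategy-Proofness and Pivotal Voters: A Direct Proof of the Gibbard--Satterthwaite Theorem,'' \emph{International Economic Review}, 24, 413--417.

\bibitem{BarberaPeleg} Barber\`a, S., and B. Peleg (1990): ``Strategy-Proof Voting Schemes with Continuous Preferences,'' \emph{Social Choice and Welfare}, 7, 31--38.

\bibitem{DoganKoray} Do\u{g}an, B., and S. Koray (2015): ``Maskin-Monotonic Scoring Rules,'' \emph{Social Choice and Welfare}, 44, 423--432.

\bibitem{Gibbard} Gibbard, A. (1973): ``Manipulation of Voting Schemes: A General Result,'' \emph{Econometrica}, 41, 587--601.

\bibitem{Koray} Koray, S., A. Adal\i, S. Erol, and N. Ordulu (2001): ``A Simple Proof of Muller--Satterthwaite Theorem,'' Mimeo, Bilkent University.

\bibitem{Meng} Meng, D. (2019): Working paper on two-agent social choice with exogenous indifference classes, as described by Root and Ahn.

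\bibitem{Papai} P\'apai, S. (2000): ``Strategyproof Assignment by Hierarchical Exchange,'' \emph{Econometrica}, 68, 1403--1433.

\bibitem{RootAhn} Root, J., and D. S. Ahn (2020): ``Incentives and Efficiency in Constrained Allocation Mechanisms,'' arXiv:2006.06776. Theorem numbers refer to the revised version.

\bibitem{Satterthwaite} Satterthwaite, M. A. (1975): ``Strategy-Proofness and Arrow's Conditions: Existence and Correspondence Theorems for Voting Procedures and Social Welfare Functions,'' \emph{Journal of Economic Theory}, 10, 187--217.

\bibitem{Sen} Sen, A. (2001): ``Another Direct Proof of the Gibbard--Satterthwaite Theorem,'' \emph{Economics Letters}, 70, 381--385.

\end{thebibliography}

\end{document}
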